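\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}

\begin{document}

\title[Separatrices of integrable vector fields]{Separatrices of integrable vector fields in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Camacho--Sad theorem holds in every dimension for holomorphic vector fields that are meromorphically
integrable in the sense of Liouville, Bogoyavlenskij or Jacobi. Nothing is assumed about the linear part, and the integrals and
symmetries may have poles at the singular point. In the first two cases we obtain a complete flag of invariant
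subvarieties, which are algebraic when the data are rational. In particular, a rationally integrable system has an
algebraic particular solution through each isolated equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a germ of holomorphic vector field on $(\C^n,0)$, $n\geq 2$, with $X(0)=0$. A {\it separatrix}\, of $X$ is a germ of
irreducible analytic curve through the origin to which $X$ is tangent. Following Bogoyavlenskij \cite{bogo}, we call $X$
{\it integrable}\, if there are meromorphic vector fields $X_1=X,X_2,\ldots,X_k$ and meromorphic functions $f_1,\ldots,f_{n-k}$
such that
\begin{equation}\label{system}
[X_i,X_j]=0,\quad X_if_j=0,\quad X_1\wedge\cdots\wedge X_k\not\equiv0,\quad df_1\wedge\cdots\wedge df_{n-k}\not\equiv0 .
\end{equation}
This includes the Hamiltonian vector fields that are Liouville integrable by meromorphic functions. We call $X$
{\it Jacobi integrable}\, if it has $n-2$ independent meromorphic first integrals and preserves a non-zero meromorphic
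$n$-form, as in the theorem of the last multiplier. We shall prove that either kind of integrability forces a separatrix.

\vspace{0.2cm}

\noindent {\bf Theorem~A}. {\sl Let $X$ be a holomorphic vector field on $(\C^n,0)$ that vanishes at the origin and is
integrable or Jacobi integrable. Then $X$ has a separatrix. Moreover, every formal invariant curve that is not contained in
the zero set of $X$ is analytic.}

\bigskip

For integrable vector fields, the existence statement comes from a more precise result, which holds on singular spaces and
has an algebraic version. Let $V$ be irreducible of dimension~$n$, with a marked point~$0$. In the {\it analytic case}\, $V$ is a
reduced germ of analytic space at~$0$. In the {\it algebraic case}\, $V$ is an affine variety, subvarieties are algebraic, and the
words holomorphic and meromorphic, applied to objects on $V$ and its subvarieties, mean regular and rational. Both definitions
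of integrability make sense on~$V$.

\vspace{0.2cm}

\noindent {\bf Theorem~B}. {\sl Consider meromorphic vector fields and functions on $V$ satisfying~\eqref{system}. Let
$\fa\subset\{X_1,\ldots,X_k\}$ consist of vector fields that are holomorphic and vanish at~$0$. Then every irreducible
$\fa$-invariant subvariety $Z\ni 0$ of dimension $d\geq1$ contains an irreducible $\fa$-invariant subvariety of dimension $d-1$
through~$0$. In particular, there is a flag
$$
\{0\}=Z_0\subset Z_1\subset\cdots\subset Z_n=V,\qquad \dim Z_j=j,
$$
of irreducible $\fa$-invariant subvarieties.}

\bigskip

\noindent {\bf Corollary~C}. {\sl If a polynomial vector field is integrable by rational functions and rational vector
fields, then each of its zeros lies on an invariant algebraic curve.}

\bigskip

Let us compare these statements with earlier work. Camacho and Sad \cite{casad} proved that every singular vector field on
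$(\C^2,0)$ has a separatrix. This fails on $(\C^n,0)$ for all $n\geq3$, by the examples of G\'omez-Mont and Luengo \cite{gml} and of
Luengo and Olivares \cite{luol}. It also fails on singular surfaces; see \cite{camacho,gml}. These examples leave the problem of
deciding for which natural classes of vector fields the theorem survives. Theorem~A settles it for the integrable classes
above, and its proof applies to singular germs as well.

Parts of this question were understood. The convergent normal forms of Vey \cite{vey}, Stolovitch \cite{stolo} and Zung
\cite{zung1,zung2} provide invariant manifolds for holomorphically integrable systems. They rely on the semisimple part of the
linearization, and give no invariant curve when that part vanishes. The case $k=1$, where the orbits are cut out by first
integrals, is studied by Pinheiro and Reis \cite{pire} and by Rib\'on \cite{ribon}. The closest result for degenerate singular
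points is due to Rebelo and Reis \cite{rere}: two generically independent holomorphic vector fields on $(\C^3,0)$ that vanish at the origin and
span a Lie algebra have a common separatrix. They assume no first integral, so their theorem is not contained in ours.
We know of no published result that covers degenerate Liouville integrable singularities in general, even with holomorphic
integrals. The obstacle is that the level set through the origin may have excess dimension, and the vector fields $X_i$ may be
dependent along all of it. For meromorphic data this level set is not even defined.

Corollary~C bears on the Galoisian theory of integrability of Morales and Ramis \cite{mora}, extended to the setting
of~\eqref{system} by Ayoul and Zung \cite{ayzu}. That theory starts from a non-stationary particular solution, in practice one lying on
an algebraic curve, and it does not say whether such a solution exists. For a polynomial system with an isolated equilibrium,
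Corollary~C shows that the absence of such a solution is itself an obstruction to rational integrability.

The proofs have two ingredients. First, along an invariant subvariety without first integrals, the jets of the
data~\eqref{system} are generically all equivalent, and this produces closed $1$-forms on a finite cover. The argument is modelled on
Gromov's open orbit theorem \cite{gromov} and on its meromorphic version by Dumitrescu \cite{dumi}. The commutativity that it
uses also underlies the treatment of integrable systems through the Malgrange pseudogroup \cite{casale}. Second, a closed
$1$-form on the regular part of a normal space extends to a resolution, so it cannot serve as a time form for a vector field
with a zero. Pairing extended forms with lifted vector fields is the method of van Straten and Steenbrink \cite{vss} for the
Lipman--Zariski problem. A statement of Lipman--Zariski type is also used in \cite{rere}, to find a tangency curve on an
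invariant surface.

\section{Closed $1$-forms on normal spaces}

We shall use three standard facts.
\begin{itemize}
\item[(a)] A germ of closed meromorphic $1$-form on a manifold, with polar components $\{h_i=0\}$, can be written as
$dg+\sum\lambda_i\,dh_i/h_i$, where $\lambda_i\in\C$ and $g$ is meromorphic with poles in $\bigcup\{h_i=0\}$; see \cite{cema}.
\item[(b)] A derivation of a Noetherian $\C$-algebra that preserves an ideal preserves its minimal primes. A derivation of a
Noetherian domain containing $\C$ preserves its integral closure \cite{seid}.
\item[(c)] A reduced analytic germ has a canonical resolution. It is a finite composition of blow-ups with centers over the
singular locus, and it is compatible with local isomorphisms \cite{bimi}. In particular, local flows preserve the successive
centers, so holomorphic vector fields lift at every step.
\end{itemize}

For isolated singularities, the next lemma is contained in \cite{vss}. We include a proof of the general case.

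\begin{lemma}\label{extension}
Let $(M,x)$ be a normal germ of dimension $d\geq2$, and let $\mu:\widetilde M\to M$ be its canonical resolution. If $\alpha$ is a closed
holomorphic $1$-form on the regular part of $M$, then $\mu^*\alpha$ is holomorphic on $\widetilde M$.
\end{lemma}

\begin{proof}
By normality, $\alpha(\xi)$ is holomorphic on $M$ for every holomorphic vector field $\xi$. These vector fields span the tangent
space at a generic point, so $\mu^*\alpha$ is meromorphic. Suppose that it has poles. Choose a polar component $E$ for which
$e=\dim\mu(E)$ is maximal. Since $M$ is normal, $e\leq d-2$. By~(a), the restriction of $\mu^*\alpha$ to any disc transverse to $E$ at a
generic point has a pole.

Embed $M$ in an affine space and $\widetilde M$ in $M\times\mathbb{P}^r$. Take a linear map $q$ to $\C^e$ that has generic rank $e$ on $\mu(E)$.
Cut a generic fiber of $q\circ\mu$ meeting $E$ by $d-2-e$ generic hyperplanes of $\mathbb{P}^r$. By the theorems of Sard and Bertini we get a
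smooth surface $\Sigma$. It meets the exceptional set in dimension at most one, and it meets $E$ along a non-empty curve,
transversely at generic points. By the maximality of $e$, the intersection of $\Sigma$ with the polar divisor is sent by $\mu$ to a discrete set.
Replace $\Sigma$ by the part lying over a small neighborhood of one point of $\mu(E\cap\Sigma)$. The restriction $\alpha_\Sigma$ of $\mu^*\alpha$ now has a
non-empty compact polar curve $\bigcup C_i$, which is contracted by $\mu$. The matrix $(C_i\cdot C_j)$ is therefore negative definite.

Let $r_i$ be the residue of $\alpha_\Sigma$ along $C_i$. The residue theorem gives $\sum r_i[C_i]=0$ in $H^2(\Sigma,\C)$. Intersecting with the
curves $C_j$, we find that every $r_i$ is zero. By~(a), $\alpha_\Sigma$ has local meromorphic primitives. They differ by constants, so they
have a common polar divisor $P=\sum n_iC_i$, with all $n_i\geq1$, and they define a non-zero holomorphic section of $\calo(P)|_{C_j}$ for each~$j$.
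Hence $P\cdot C_j\geq0$ for all $j$. This gives $P\cdot P\geq0$, a contradiction.
\end{proof}

\begin{lemma}\label{time}
Let $(M,x)$ and $\alpha$ be as in Lemma~\ref{extension}, and let $X$ be a holomorphic vector field on $M$ vanishing at~$x$. Then the
holomorphic function $\alpha(X)$ vanishes at~$x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{extension}, it is enough to find a zero of the lift of $X$ in $\mu^{-1}(x)$. We do this one blow-up at a time. Suppose that a
vector field vanishes at a point $y$ and preserves the ideal $I$ of the center. The fiber of the blow-up over $y$ is a non-empty
projective subscheme of the projective space associated with $I/\fm_yI$, and the flow acts linearly on it. Borel's fixed point theorem,
applied to the Zariski closure of this one-parameter group, gives a zero of the lift in that fiber.
\end{proof}

The last lemma of this section disposes of subvarieties with first integrals. It holds in both the analytic and the algebraic case.

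\begin{lemma}\label{integral}
Let $\fa$ be a set of holomorphic vector fields on an irreducible $Z\ni0$. If they have a common non-constant meromorphic first
integral $F$, then $Z$ contains an irreducible $\fa$-invariant subvariety of codimension one through~$0$.
\end{lemma}

\begin{proof}
By~(b), the vector fields lift to the normalization of $Z$. Let $x$ be a point over~$0$. Either $F$ has a pole along a prime divisor $D$
through $x$, or $F$ is holomorphic at $x$ and $F-F(x)$ vanishes along such a divisor. After subtracting a constant, we can thus write
$F=uz^m$ with $m\neq0$, where $z$ is a uniformizer and $u$ a unit of the local ring of~$D$. For $X\in\fa$, the equation $XF=0$ gives
$m\,Xz=-z\,Xu/u$. So $D$ is invariant, and so is its image in~$Z$.
\end{proof}

\section{Formal symmetries and invariant subvarieties}

We treat the two kinds of integrability together, on a variety $V\subset\C^N$ as in the Introduction.
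\begin{itemize}
\item[(I)] We are given a system~\eqref{system} and a set $\fa\subset\{X_1,\ldots,X_k\}$ of holomorphic vector fields. We put
$w=(1,f_1,\ldots,f_{n-k},X_1,\ldots,X_k)$.
\item[(J)] We are given a holomorphic Jacobi integrable vector field $X$, with first integrals $f_j$ and invariant $n$-form~$\Omega$. We put
$\fa=\{X\}$ and $w=(1,f_1,\ldots,f_{n-2},X,\Lambda)$, where $\Lambda$ is the $n$-vector field dual to~$\Omega$.
\end{itemize}
In both situations the Lie derivative $L_Xw$ vanishes for all $X\in\fa$. In this section, ``invariant'' means $\fa$-invariant.
The main step towards Theorems~A and~B is the following result. It allows $Z$ to be contained in the polar set or in the degeneracy
set of~$w$.

\begin{teo}\label{structure}
Let $Z\subset V$ be an irreducible invariant subvariety of dimension $d\geq2$ on which every meromorphic function annihilated by $\fa$
is constant. Then there are an invariant subvariety $S\subsetneq Z$, an irreducible normal complex space $\widehat Z$ and a finite surjective
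map $p:\widehat Z\to Z$ with the following properties. The set $Z\setminus S$ is smooth, $Z'=p^{-1}(Z\setminus S)$ is an unramified covering of it, and:
\begin{itemize}
\item in situation {\rm (I)}, there are closed meromorphic $1$-forms $\alpha_1,\ldots,\alpha_d$ on $\widehat Z$ that form a holomorphic coframe
on $Z'$, and $\alpha_i(X)$ is constant for all $X\in\fa$;
\item in situation {\rm (J)}, we have $d=2$, and there is a closed meromorphic $1$-form $\beta$ on $\widehat Z$, holomorphic and nowhere zero on $Z'$,
with $\beta(X)=0$.
\end{itemize}
\end{teo}

We fix such a $Z$ until the theorem is proved. In the algebraic case we work in all of $\C^N$. In the analytic case we work in a small
ball in which $V$ and $Z$ are irreducible. The elements of $\fa$ are extended to holomorphic vector fields on the ambient space.

We first replace $w$ by a holomorphic object. Let $\cale'$ be the direct sum of sheaves of functions and multivector fields on $\C^N$ of
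which $w$ is a meromorphic section along~$V$. Denote by $u^0$ the first component of a section $u$ of~$\cale'$. Write $w=w_0/h$, where $w_0$ is a
holomorphic section of $\cale'$ and $h=w_0^0$ does not vanish identically on~$V$. Set
$$
\caln=\{u\in\cale' : hu-u^0w_0\in I_V\cale'\},\qquad
\calm=I_V\oplus I_Z\oplus\caln\subset\cale=\calo\oplus\calo\oplus\cale' .
$$
Thus $\caln$ consists of the sections with $u=u^0w$ along~$V$. The sheaf $\calm$ is coherent, and $L_X\calm\subset\calm$ for $X\in\fa$ because $L_Xw=0$.
Choose a column $s=(s_1,\ldots,s_\rho)$ of sections generating~$\calm$.

A {\it formal symmetry}\, at a point $z\in Z$ is a formal vector field $Y$ on $(\C^N,z)$ such that $L_Ys=Bs$ for some matrix $B$ of formal power
series at~$z$. It is not required to vanish at~$z$. Every $X\in\fa$ is a formal symmetry at every point of $Z$, with $B$ holomorphic.

\begin{lemma}\label{commute}
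Let $Y$ and $Y'$ be formal symmetries at~$z$. They are tangent to $V$ and to~$Z$. In situation {\rm (I)}, $[Y,Y']$ vanishes on~$V$. In situation
{\rm (J)}, $[X,Y]$, $X\wedge Y\wedge Y'$ and $X\wedge[Y,Y']$ vanish on~$V$.
\end{lemma}

\begin{proof}
The operator $L_Y$ preserves the completion of each summand of~$\calm$. The first two summands give the tangency. The third gives
$hL_Yw_0=(Yh)w_0$ on~$V$.

Choose a multiple $\Delta$ of $h$, not identically zero on $V$, such that away from $\{\Delta=0\}$ the variety $V$ is smooth, the $df_j$ are pointwise
independent, and $X_1\wedge\cdots\wedge X_k$ (respectively $\Lambda$) has no zeros. The function $\Delta$ is not a zero divisor in $\calo_{V,z}$, nor, by flatness, in the completion
$\widehat\calo_{V,z}$. We may therefore compute with coefficients in $R=\widehat\calo_{V,z}[1/\Delta]$, where $L_Yw=L_{Y'}w=0$.

In situation (I), the equations $Yf_j=0$ give $Y=\sum c_iX_i$ with $c_i\in R$, and $[X_j,Y]=0$ gives $X_jc_i=0$. The same holds for $Y'$. Hence
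$[Y,Y']=0$.

In situation (J), the equation $[X,Y]=0$ is part of $L_Yw=0$. The vector fields $X$, $Y$, $Y'$ lie in the common kernel of the $df_j$, which has
rank two, so $X\wedge Y\wedge Y'=0$. The form $\theta=\iota_X\Omega$ is closed and preserved by $Y$ and $Y'$. Thus $\iota_Y\theta$ is closed, and
$$
\iota_{[Y',Y]}\theta=L_{Y'}\iota_Y\theta=d(\iota_{Y'}\iota_Y\iota_X\Omega)=0 .
$$
This says that $X\wedge[Y,Y']=0$.
\end{proof}

To construct formal symmetries, we compare the jets of $s$ at different points. Let $\fm$ be the maximal ideal of $\calo_0=\calo_{\C^N,0}$. Put
$J_m=(\cale_0/\fm^{m+1}\cale_0)^\rho$, and let $\sigma_m(z)\in J_m$ be the $m$-jet at the origin of $s(z+\,\cdot\,)$. The map $\sigma_m$ is holomorphic, and it is
polynomial in the algebraic case. We identify jets at $z$ with jets at the origin by translation.

The group of $(m+1)$-jets of automorphisms of $(\C^N,0)$ acts on $J_m$ by push-forward, and ${\rm GL}_\rho(\calo_0/\fm^{m+1})$ acts by
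multiplication. Their semidirect product $G_m$ is a connected algebraic group. Let $\ell:G_m\to{\rm GL}_N(\C)$ be the linear part of the
automorphism. The Lie algebra of $G_m$ consists of jets of pairs $(Y,B)$ with $Y(0)=0$, and such a pair acts by $u\mapsto Bu-L_Yu$.

For $z\in Z$, let $\fk_m(z)$ be the finite dimensional space of pairs $(Y,B)$, where $Y$ is an $(m+1)$-jet of vector field and $B$ an $m$-jet of matrix at~$z$, such
that $L_Ys-Bs$ has zero $m$-jet. The Lie derivative along a constant vector field is the directional derivative. So $(Y,B)$ belongs to $\fk_m(z)$ if
and only if
\begin{equation}\label{basic}
d\sigma_m(Y(z))=\lambda\cdot\sigma_m(z),\qquad\mbox{where } \lambda=(Y-Y(z),B)\in{\rm Lie}\,(G_m).
\end{equation}
Note that the linear part of $\lambda$ is $DY(z)$.

\begin{lemma}\label{orbit}
For every $m$ there are an invariant subvariety $S_m\subsetneq Z$ and a $G_m$-orbit $O_m$ such that $\sigma_m(Z\setminus S_m)\subset O_m$.
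\end{lemma}

\begin{proof}
The Zariski closure $W$ of $G_m\cdot\sigma_m(Z)$ is irreducible. Let $F$ be a $G_m$-invariant rational function on~$W$. Its domain of definition is
open, dense and $G_m$-invariant, so it meets $\sigma_m(Z)$. Thus $F\circ\sigma_m$ is a meromorphic function on~$Z$. By~\eqref{basic} it is annihilated by $\fa$, so it
is constant. By invariance and density, $F$ is constant. Rosenlicht's theorem \cite{rosen} states that invariant rational functions separate
generic orbits. Hence $W$ contains an open orbit~$O_m$.

Set $S_m=Z\cap\sigma_m^{-1}(W\setminus O_m)$. This is a proper subvariety of $Z$, by the definition of~$W$. For $X\in\fa$, equation~\eqref{basic} holds with $\lambda$
depending holomorphically on~$z$. Therefore $\sigma_m$ sends each local trajectory of $X$ into a single orbit, and $S_m$ is invariant.
\end{proof}

Call a point of $Z$ {\it general}\, if it is smooth, lies in no $S_m$ and, in situation (J), is not a zero of~$X$. Since $X$ has no non-constant first
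integral on $Z$ in situation~(J), it does not vanish identically there. General points are thus dense, by Baire's theorem.

\begin{lemma}\label{transitive}
Let $z$ be a general point.
\begin{enumerate}
\item For all large $m$ and all $(Y,B)\in\fk_m(z)$, there is a formal symmetry at $z$ with the same $1$-jet as~$Y$.
\item Every vector of $T_zZ$ is the value at $z$ of a formal symmetry.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $j$, the images of the spaces $\fk_m(z)$ in $\fk_j(z)$ decrease with $m$, so they stabilize. The stable images form an inverse system with
surjective maps, whose limit is the space of formal solutions of $L_Ys=Bs$. The case $j=0$ gives~(1).

Now let $v\in T_zZ$. By Lemma~\ref{orbit}, $d\sigma_m(v)$ is tangent to the orbit of $\sigma_m(z)$ for every~$m$. By~\eqref{basic}, there is
$(Y,B)\in\fk_m(z)$ with $Y(z)=v$. So (2) follows from~(1).
\end{proof}

Fix a general point $z_0$ and an integer $m\geq1$ for which Lemma~\ref{transitive}(1) holds at~$z_0$. From now on we drop the index $m$, and we write
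$T=T_{z_0}Z$. The Zariski tangent space of $Z$ at $z$ is the common kernel of the differentials of the $I_Z$-components of~$s$. These components
vanish at $z$, so
\begin{equation}\label{tangent}
g\cdot\sigma(z_0)=\sigma(z)\quad\Longrightarrow\quad \ell(g)T=T_zZ .
\end{equation}
In particular $Z\setminus S$ is smooth, and the stabilizer $H\subset G$ of $\sigma(z_0)$ acts on~$T$. Let $H^0$ be its identity component.

\begin{lemma}\label{isotropy}
In situation {\rm (I)}, $H^0$ acts trivially on~$T$. In situation {\rm (J)}, $d=2$ and $H^0$ acts trivially on $\bigwedge^2T$.
\end{lemma}

\begin{proof}
The Lie algebra of $H$ consists of the pairs $(Y,B)\in\fk_m(z_0)$ with $Y(z_0)=0$, and it acts on $T$ through $DY(z_0)$. By the choice of $m$, we may
take $Y$ to be a formal symmetry. Given $v\in T$, choose a formal symmetry $Y'$ with $Y'(z_0)=v$. Then
$$
DY(z_0)\,v=[Y',Y](z_0).
$$
In situation (I), this is zero by Lemma~\ref{commute}. In situation (J), Lemmas~\ref{commute} and~\ref{transitive} give $X(z_0)\wedge v\wedge v'=0$ for all
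$v,v'\in T$, whence $d=2$. Lemma~\ref{commute} also shows that $DY(z_0)$ maps $T$ into $\C X(z_0)$ and annihilates $X(z_0)$. Its trace on $T$ is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
In situation (J), add to $S$ the zeros of $X$ on~$Z$. Since $H$ is algebraic, $G/H^0\to G/H=O$ is a finite \'etale map. Let $Z'$ be a connected component
of its pull-back
$$
\{(z,gH^0) : z\in Z\setminus S,\ g\cdot\sigma(z_0)=\sigma(z)\}.
$$
By the Grauert--Remmert theorem \cite{grre}, applied over the normalization of $Z$, the finite covering $Z'\to Z\setminus S$ extends to a finite map
$p:\widehat Z\to Z$ with $\widehat Z$ normal and irreducible.

Let $\tau_0$ be an $H^0$-invariant element of $T$ or of $\bigwedge^2T$. By~\eqref{tangent}, the formula $\tau(z,gH^0)=\ell(g)\tau_0$ defines a holomorphic
vector or bivector field $\tau$ on~$Z'$. Its ambient components come from regular functions on $G/H^0$, which satisfy monic equations with coefficients
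regular on~$O$. These coefficients pull back to meromorphic functions on $Z$, so $\tau$ is meromorphic on~$\widehat Z$.

\vspace{0.1cm}

\noindent {\it Claim}. If $Y$ is a formal symmetry at $z\in Z\setminus S$, then $L_Y\tau$ vanishes at the points over~$z$.

\noindent {\it Proof of the Claim}. Near such a point, choose a holomorphic map $g$ to $G$ such that $\sigma=g\cdot\sigma(z_0)$ and $\tau=\ell(g)\tau_0$. Put
$\kappa=dg(Y(z))\,g(z)^{-1}$, so that $d\sigma(Y(z))=\kappa\cdot\sigma(z)$. Comparing with~\eqref{basic}, we see that $\kappa-\lambda$ lies in the Lie algebra of
$g(z)Hg(z)^{-1}$. It therefore annihilates $\tau(z)$. In ambient coordinates we obtain
$$
d\tau(Y(z))=\ell(\kappa)\cdot\tau(z)=\ell(\lambda)\cdot\tau(z)=DY(z)\cdot\tau(z),
$$
which is the equation $(L_Y\tau)(z)=0$.\qed

\vspace{0.1cm}

In particular, $L_X\tau$ vanishes identically for every $X\in\fa$.

In situation (J), a generator of $\bigwedge^2T$ gives in this way a nowhere zero $X$-invariant bivector field on~$Z'$. If $\omega$ is the dual $2$-form,
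then $\beta=\iota_X\omega$ has the required properties.

In situation (I), a basis of $T$ gives a frame $e_1,\ldots,e_d$ on~$Z'$. Over a general point $z$, choose formal symmetries $Y_i$ with $Y_i(z)=e_i(z)$, and
restrict them to~$Z$. The vector fields $e_i-Y_i$ vanish at $z$, and hence so do their brackets. By the Claim and Lemma~\ref{commute},
$$
0=[e_i-Y_i,e_j-Y_j](z)=[e_i,e_j](z).
$$
General points are dense, so the $e_i$ commute and the dual forms $\alpha_i$ are closed. Finally, each $X\in\fa$ commutes with the $e_i$, so its
coefficients $\alpha_i(X)$ in this frame are constant.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For $d=1$ take the point~$0$. Let $d\geq2$, and suppose that $Z$ has no invariant subvariety of codimension one through~$0$. By
Lemma~\ref{integral}, Theorem~\ref{structure} applies to~$Z$. The components of $S$ are invariant, so $S$ has codimension at least two near~$0$.

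Some $X\in\fa$ is not identically zero on $Z$, since otherwise every function on $Z$ would be a first integral. A constant multiple $\alpha$ of one of the
forms $\alpha_i$ then satisfies $\alpha(X)=1$. Choose $x\in p^{-1}(0)$. The germ $(\widehat Z,x)$ is normal and the complement of $Z'$ has codimension at least two in it.
Hence $\alpha$ is holomorphic on its regular part, and the lift of $X$ extends to a holomorphic vector field on the whole germ. This lift preserves the ideal
generated by the maximal ideal of $0$, so it vanishes at $x$ by~(b). Lemma~\ref{time} now says that $\alpha(X)$ vanishes at $x$, a contradiction.

The flag is obtained by descending induction from $Z_n=V$.
\end{proof}

Corollary~C follows by taking the curve $Z_1$ in the algebraic case, with $\fa=\{X\}$.

\section{Proof of Theorem~A}

We prove the theorem on an arbitrary irreducible analytic germ~$V$ of dimension $n\geq2$. Throughout this section, $X$ is holomorphic, vanishes at $0$, and is
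integrable or Jacobi integrable. We take $\fa=\{X\}$.

\begin{lemma}\label{jacobi}
If $X$ is Jacobi integrable, then it has a separatrix.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible invariant germ of minimal positive dimension, and suppose that it is not a curve. By Lemma~\ref{integral}, we can apply
Theorem~\ref{structure}. So $Z$ is a surface, and $S\subset\{0\}$ by minimality. Take $x\in p^{-1}(0)$. It is enough to find a germ of curve through $x$ on which $\beta$
restricts to zero, because its image in $Z$ is then a separatrix.

If $\widehat Z$ is smooth at $x$, take a level curve of a primitive of~$\beta$. Otherwise, Lemma~\ref{extension} shows that $\beta$ is holomorphic on the
resolution. If its restriction to some exceptional curve is not zero, the level curve of a local primitive through a generic point of that curve is
transverse to it, and projects to the required germ. If all these restrictions are zero, $\beta$ has near each point of the exceptional set a unique
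primitive vanishing on that set. These primitives glue together and descend, by normality, to a holomorphic function $F$ on $(\widehat Z,x)$ with $F(x)=0$ and
$dF=\beta$. Any component of $\{F=0\}$ is the required curve.
\end{proof}

A formal invariant curve not contained in the zero set of $X$ is given by a non-constant formal arc $\gamma(t)$ in $V$, with $\gamma(0)=0$, such that
$X(\gamma(t))=a(t)\gamma'(t)$ for some non-zero $a\in\C((t))$.

\begin{lemma}\label{convergence}
Every such arc is contained in a germ of analytic curve.
\end{lemma}

\begin{proof}
The holomorphic functions vanishing on $\gamma$ form an $X$-invariant prime ideal. Let $Z$ be the corresponding germ, and suppose that $d=\dim Z\geq2$.
Composition with $\gamma$ embeds the field of meromorphic functions on $Z$ in $\C((t))$ and carries $X$ to $a(t)\,d/dt$. So $X$ has no non-constant meromorphic
first integral on $Z$, and Theorem~\ref{structure} applies. In both situations we obtain closed meromorphic forms $\beta_1,\ldots,\beta_{d-1}$ on $\widehat Z$ that
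annihilate $X$ and are holomorphic and pointwise independent on~$Z'$.

By Puiseux's theorem, $\gamma$ lifts to $\widehat Z$ after $t$ is replaced by a power of~$t$. Since $\gamma$ is not contained in $S$, it lifts further to a
resolution that is an isomorphism over $Z'$ and in which the preimage of $S$ is a normal crossing divisor. Choose coordinates $x_1,\ldots,x_d$ at the center
of the lifted arc such that this divisor is contained in $\{x_1\cdots x_d=0\}$. The coordinates defining its components do not vanish identically on the arc.
After a linear change of the other coordinates, none of them does. Reparametrizing formally, we write the arc as
$$
x_1=t^{m_1},\qquad x_i=c_i\,t^{m_i}e^{y_i(t)}\quad(2\leq i\leq d),
$$
with $m_i\geq1$, $c_i\in\C^*$ and $y_i\in t\,\C[[t]]$.

The same formulas, with $t,y_2,\ldots,y_d$ as independent variables, define a holomorphic germ $\Phi$. On $\{t\neq0\}$ it is a local biholomorphism with values
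in $\{x_1\cdots x_d\neq0\}$. By~(a),
$$
\Phi^*\beta_j=dF_j+r_j\,\frac{dt}{t},
$$
where $r_j\in\C$ and $F_j$ is meromorphic with poles only along $\{t=0\}$. Since $\beta_j(X)=0$, these forms pull back to zero on the formal curve $\Gamma$
given by $y=y(t)$. Taking residues gives $r_j=0$. Thus each $F_j$ is constant on $\Gamma$, and we may assume that the constant is zero.

Let $C$ be the smallest analytic germ containing~$\Gamma$. It is irreducible and not contained in $\{t=0\}$. For large $b$, the holomorphic functions $t^bF_j$
vanish on it. The map $(F_1,\ldots,F_{d-1})$ is a submersion on $\{t\neq0\}$, so $C$ is a curve. Its image in $Z$ is an analytic curve containing $\gamma$, which
contradicts $d\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
A separatrix is provided by Theorem~B if $X$ is integrable, and by Lemma~\ref{jacobi} if $X$ is Jacobi integrable. The assertion on formal curves is
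Lemma~\ref{convergence}.
\end{proof}

We close with an example showing that Corollary~C does not extend to Jacobi integrability. The Lotka--Volterra vector field
$x(1-y)\,\partial/\partial x+y(x-1)\,\partial/\partial y$ preserves $dx\wedge dy/(xy)$ and has an isolated zero at $(1,1)$. The separatrices through this point
satisfy $xy=e^{x+y-2}$. On an algebraic curve this equation would force both $x+y$ and $xy$ to be constant, so these separatrices are transcendental.

\end{document}
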